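\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Nef}{Nef}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title[Global Okounkov bodies and the anticanonical point]{Global Okounkov bodies of Bott-Samelson varieties and the anticanonical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the global Okounkov body of a Bott-Samelson variety with respect to the vertical flag is rational polyhedral. The proof also shows that every lattice point of this cone is the value of a section, so weight multiplicities are exact counts of lattice points in polytopes. It uses only the Frobenius trace and elementary convex geometry.

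Schmitz and Sepp\"anen deduced the polyhedrality from a general theorem on Mori dream spaces with a good flag. We show by a toric example that this general theorem is false as stated, and we prove a corrected version.
\end{abstract}

\maketitle

\section*{Introduction}

A flag $Y_\bullet$ of subvarieties of an $n$-dimensional projective variety $X$ attaches to each nonzero section $s$ of a line bundle $L$ a vector $\nu(s)\in\Z^n$ of vanishing orders. The pairs $(\nu(s),[L])$ form a semigroup $\Gamma_{Y_\bullet}(X)$, and the closed convex cone $\Delta_{Y_\bullet}(X)$ which they span is the global Okounkov body. The construction goes back to Okounkov's work on multiplicities of representations \cite{Ok} and was developed in \cite{KK} and \cite{LM}. One would like the cone to be rational polyhedral, but this can fail even on a Mori dream space \cite{KLM}.

Schmitz and Sepp\"anen \cite{SS} call an admissible flag $X=Y_0\supseteq\dots\supseteq Y_n$ \emph{good} if
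\begin{enumerate}
\item every $Y_i$ is a Mori dream space, and $Y_{i+1}$ is a Cartier divisor on it;
\item $Y_{i+1}$ meets properly the exceptional locus $\exc(f)\subseteq Y_i$ of each small $\Q$-factorial modification $f$ of $Y_i$.
\end{enumerate}
Their main theorem \cite[Theorems 1 and 3.6]{SS} asserts that $\Delta_{Y_\bullet}(X)$ is rational polyhedral for every good flag. From it they derive the result in their title, which is the case of the vertical flag on a Bott-Samelson variety \cite[Theorem 4.2]{SS}. The general assertion cannot be proved at its stated strength, because it has a counterexample.

\begin{introthm}\label{T:A}
There is a smooth projective toric fourfold with a good flag of smooth subvarieties whose global Okounkov body is not polyhedral.
\end{introthm}

The assertion becomes true if condition (2) is imposed on $f^{-1}$ as well (Proposition \ref{P:repair}). This does not rescue the application, since the step that fails in \cite{SS} also fails for Bott-Samelson varieties (Remark \ref{R:gap}). We therefore use a different criterion. It concerns a single point, the \emph{anticanonical point}
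\[
\kappa:=\bigl((1,\dots,1),\,-K_X\bigr).
\]

\begin{introthm}\label{T:B}
Let $X$ be a smooth projective variety with $\Pic(X)=N^1(X)$, and let $Y_\bullet$ be an admissible flag. If $\kappa$ lies in the interior of $\Delta_{Y_\bullet}(X)$, then this cone is rational polyhedral, and $\Gamma_{Y_\bullet}(X)$ consists of all its lattice points.
\end{introthm}

The idea is as follows. The Frobenius trace shows that subtracting $\kappa$ from an interior lattice point gives the value of a section. Hence the distance from a lattice point to the boundary, measured along $\kappa$, is an integer. By a lemma of Thurston this forces the cone to be polyhedral.

On a Bott-Samelson variety the hypothesis can be checked with a few explicit sections. This gives \cite[Theorem 4.2]{SS} in a stronger form.

\begin{introthm}\label{T:C}
Let $Z$ be the Bott-Samelson variety of any word, reduced or not, and let $Y_\bullet$ be the vertical flag. Then $\Delta_{Y_\bullet}(Z)$ is rational polyhedral, and $\Gamma_{Y_\bullet}(Z)$ consists of all its lattice points. In particular, this semigroup is finitely generated.
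\end{introthm}

Finite generation for the vertical flag was left as a question in the introduction of \cite{MSS}. The consequences drawn in \cite{SS} for Schubert varieties and for weight multiplicities follow, and the asymptotic formula for the latter becomes exact. The approach of \cite{SS} needs the finite generation of the Cox ring of $Z$, which it gets from the log Fano property and thus from \cite{BCHM}, together with the Mori chamber decomposition of \cite{HK}. Our proof of Theorem \ref{T:C} uses neither, and it yields the finite generation of the Cox ring as a corollary.

Several related polyhedrality results rest on crystal bases. Kaveh \cite{Ka} and Fujita \cite{Fu} treat highest term valuations, and Fujita and Oya \cite{FO} treat flag valuations on Schubert varieties. A different flag on $Z$, the horizontal one, is studied in \cite{HY} and \cite{MSS}. Postinghel and Urbinati \cite{PU} construct flags with polyhedral global body on birational models of Mori dream spaces. The closest precedent for Theorem \ref{T:B} that we know goes in the opposite direction. For partial flag varieties, Steinert \cite{St} assumes that the value semigroup is finitely generated and saturated. He deduces that the anticanonical body has a unique interior lattice point and, using \cite{Hi}, that its dual is a lattice polytope.

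Our tools are borrowed. Lemma \ref{L:thurston} is due to Thurston \cite{Th}, who stated it for seminorms; see also \cite{dlS}. Producing adjoint sections by the Frobenius trace is a standard technique, used for instance in \cite{MS}, and Okounkov bodies were related to jets of adjoint bundles in \cite{KL}. The hypothesis of Theorem \ref{T:B} was suggested by the theory of special valuations \cite{LXZ}, although no result of that theory is used.

Sections \ref{s:ok} and \ref{s:bs} fix notation and collect the sections we need. Theorem \ref{T:B} is proved in Section \ref{s:crit}, and Theorem \ref{T:C} with its consequences in Section \ref{s:appl}. Section \ref{s:good}, on which these proofs do not depend, contains the counterexample and the corrected statement. Varieties are complex unless we say otherwise.

\section{Okounkov bodies}\label{s:ok}

We follow \cite{LM} and write line bundles additively. Let $X$ be a normal projective variety of dimension $n$. An \emph{admissible flag} consists of irreducible subvarieties $X=Y_0\supseteq\dots\supseteq Y_n=\{y\}$, with $Y_i$ of codimension $i$ and smooth at $y$. Choose local parameters $t_1,\dots,t_n$ at $y$ such that $Y_i$ is given near $y$ by $t_1=\dots=t_i=0$. In a local frame, a nonzero section $s$ of a line bundle has a Taylor series $\sum c_at^a$. Its \emph{value} $\nu(s)$ is the lexicographically least $a$ with $c_a\neq0$. This is the vector of successive vanishing orders of $s$ along the flag.

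We have $\nu(ss')=\nu(s)+\nu(s')$. Sections with distinct values are linearly independent, and the value of a nonzero linear combination of them is one of their values. By Gaussian elimination, a finite-dimensional space of sections has a basis with distinct values, so its dimension equals the number of values it attains. All this holds over any field.

Put $\Lambda:=\Z^n\times N^1(X)$ and
\[
\Gamma_{Y_\bullet}(X):=\{(\nu(s),[L])\mid 0\neq s\in H^0(X,L)\}\subseteq\Lambda .
\]
This semigroup generates $\Lambda$ as a group. Indeed, every vector in $\Z^n$ is the value of a rational section of any given $L$, and a rational section is a quotient of global sections of suitable line bundles.

The \emph{global Okounkov body} $\Delta_{Y_\bullet}(X)\subseteq\Lambda_\R$ is the closed convex cone spanned by $\Gamma_{Y_\bullet}(X)$. The Okounkov body $\Delta_{Y_\bullet}(L)$ of an effective line bundle is the closed convex hull of the points $\nu(s)/k$, where $0\ne s\in H^0(X,kL)$ and $k\geq1$. For big $L$ it is the fibre of the global body over $[L]$ \cite[Theorem 4.5]{LM}.

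\section{Bott-Samelson varieties}\label{s:bs}

Let $G$ be a connected reductive group with Borel subgroup $B$. The varieties below depend only on the root system, so we take $G$ semisimple and simply connected. We write $\alpha_i$, $s_i$, $\varpi_i$ and $P_i\supset B$ for the simple roots, simple reflections, fundamental weights and minimal parabolic subgroups. For a weight $\lambda$, let $L_\lambda$ be the line bundle on $G/B$ whose sections are the functions with $f(gb)=\lambda(b)f(g)$. It is globally generated when $\lambda$ is dominant.

The Bott-Samelson variety of a word $(i_1,\dots,i_n)$ is
\[
Z=(P_{i_1}\times\dots\times P_{i_n})/B^n,
\]
where $(b_1,\dots,b_n)$ replaces $p_k$ by $b_{k-1}^{-1}p_kb_k$, with $b_0=e$. It is an iterated $\mP^1$-bundle. The smooth divisors $D_k:=\{p_k\in B\}$ cross normally. Set
\[
\varphi_k\colon Z\to G/B,\quad [p_1,\dots,p_n]\mapsto p_1\cdots p_kB,
\qquad M_k(\lambda):=\varphi_k^*L_\lambda,
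\]
and $M_0(\lambda):=0$. The bundles $M_k(\varpi_{i_k})$ have degree one on the fibres of the successive $\mP^1$-bundles, so they form a basis of $\Pic(Z)=N^1(Z)$. The canonical class is given by the standard formula
\begin{equation}\label{E:K}
-K_Z=\sum_{k=1}^n D_k+\sum_j M_n(\varpi_j),
\end{equation}
see \cite[Proposition 2.2.2]{BK} or \cite[Lemma 5.1]{LT}. The following relations are also well known.

\begin{lemma}\label{L:rel}
Let $i=i_k$. Then $M_k(\varpi_j)=M_{k-1}(\varpi_j)$ for $j\neq i$, and
\[
M_k(\varpi_i)=D_k+M_{k-1}(s_i\varpi_i).
\]
\end{lemma}

\begin{proof}
For $j\ne i$ the character $\varpi_j$ extends to $P_i$, and $\varpi_j(p_k)$ is a nowhere vanishing section of $M_k(\varpi_j)-M_{k-1}(\varpi_j)$.

Let $v$ be a highest weight vector in the irreducible $G$-module of highest weight $\varpi_i$. It generates a two-dimensional $P_i$-module $V$, the space of lines in $V$ is $P_i/B$, and $B$ acts on $V/\C v$ through $s_i\varpi_i$. Choose a linear form $\xi$ on the $G$-module with $\xi(v)=0$ and $\xi|_V\neq0$, and put $f_i(g):=\xi(gv)$. The divisor of $f_i|_{P_i}$ is $B$, and
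\[
f_i(b^{-1}pb')=(s_i\varpi_i)(b)^{-1}\,\varpi_i(b')\,f_i(p)\qquad(p\in P_i,\ b,b'\in B).
\]
So $f_i(p_k)$ is a section of $M_k(\varpi_i)-M_{k-1}(s_i\varpi_i)$ with divisor $D_k$.
\end{proof}

\subsection{The vertical flag}
The \emph{vertical flag} of \cite{SS} is $Y_k:=D_1\cap\dots\cap D_k$. Thus $Y_k$ is the fibre of $Y_{k-1}\to P_{i_k}/B$ over the $B$-fixed point. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$.

\begin{lemma}\label{L:sections}
For all $k$ and $j$, the semigroup $\Gamma_{Y_\bullet}(Z)$ contains
\[
(e_k,D_k),\qquad (0,M_k(\varpi_j)),\qquad (e_k,M_k(\varpi_{i_k})).
\]
\end{lemma}

\begin{proof}
The first comes from the equation of $D_k$, and the second from global generation. For the third, take the section $f_{i_k}(p_1\cdots p_k)$. Points of $Y_{k-1}$ have representatives with $p_1=\dots=p_{k-1}=e$. Hence the section restricts on $Y_{k-1}$ to $f_{i_k}(p_k)$, whose divisor is $Y_k$.
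\end{proof}

\section{A criterion for polyhedrality}\label{s:crit}

In this section we prove Theorem \ref{T:B}. Let $X$ be smooth and projective with $\Pic(X)=N^1(X)$. We abbreviate $\Gamma=\Gamma_{Y_\bullet}(X)$, $\Delta=\Delta_{Y_\bullet}(X)$ and $\one=(1,\dots,1)$, so that $\kappa=(\one,-K_X)$.

We need one fact from positive characteristic \cite[Section 1.3]{BK}. Let $X_0$ be a smooth variety over an algebraically closed field of characteristic $p$, let $L$ be a line bundle on it, and let $q$ be a power of $p$. The iterated trace of Frobenius, or Cartier operator, is a map
\[
\tau\colon H^0(X_0,K_{X_0}+qL)\to H^0(X_0,K_{X_0}+L).
\]
In local parameters $t_1,\dots,t_n$ and a local frame $\epsilon$ of $L$ it is given by
\begin{equation}\label{E:trace}
\tau\Bigl(\sum_b c_b\,t^{b-\one}\,dt\otimes\epsilon^q\Bigr)=\sum_b c_{qb}^{1/q}\,t^{b-\one}\,dt\otimes\epsilon,
\qquad dt=dt_1\wedge\dots\wedge dt_n .
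\end{equation}

\begin{lemma}\label{L:adjoint}
If $x\in\Lambda$ lies in the interior of $\Delta$, then $x-\kappa\in\Gamma$.
\end{lemma}

\begin{proof}
Write $x=(a,L)$. We must find a section of $K_X+L$ with value $a-\one$.

A convex set and its closure have the same interior, so $x$ is interior to the cone spanned by finitely many $\gamma_1,\dots,\gamma_r\in\Gamma$. We may assume that these generate the group $\Lambda$. Some positive multiple $mx$ is a combination of the $\gamma_i$ with strictly positive integer coefficients, and each $jx-\kappa$ with $0\le j<m$ is an integer combination of them. Therefore
\begin{equation}\label{E:large}
qx-\kappa\in\Z_{\geq0}\gamma_1+\dots+\Z_{\geq0}\gamma_r\qquad\text{for all integers }q\gg0 .
\end{equation}
Choose sections $\sigma_i$ realizing the $\gamma_i$, and a basis $u_1,\dots,u_N$ of $H^0(X,K_X+L)$ with distinct values. For the moment $N=0$ is allowed.

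The variety $X$, the point $y$, the parameters $t_i$, and these finitely many sections with their line bundles and local frames are defined over a finitely generated subring $R\subset\C$. After inverting a nonzero element of $R$, we may assume that the model is smooth and projective with geometrically integral fibres, that the $t_i$ are local parameters at $y$ on each fibre, and that the leading Taylor coefficients of the $\sigma_i$ and $u_j$ are units of $R$. By semicontinuity we may also assume that $h^0(K+L)=N$ on each fibre. Let $X_0$ be the geometric fibre over a maximal ideal of $R$, and let $p>0$ be its characteristic. The $\sigma_i$ and $u_j$ keep their values on $X_0$. In particular the $u_j$ remain a basis, so the sections of $K+L$ attain the same values on $X_0$ as on $X$.

Now let $q$ be a large power of $p$. By \eqref{E:large}, some monomial $\sigma$ in the $\sigma_i$ is a section of $K_{X_0}+qL$ with value $qa-\one$. In the notation of \eqref{E:trace}, this says that $c_{qa}\ne0$ and $c_b=0$ for $b<qa$. Multiplication by $q$ preserves the lexicographic order, so $\tau(\sigma)$ is nonzero and has value $a-\one$.
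\end{proof}

\begin{lemma}[Thurston]\label{L:thurston}
Let $h\colon\Lambda_\R\to\R$ be concave and positively homogeneous, with $h(\Lambda)\subseteq\Z$. Then $h$ is the minimum of finitely many integral linear forms.
\end{lemma}

\begin{proof}
A finite concave function is continuous, and it is differentiable on a dense set \cite[Theorem 25.5]{Ro}. Let $u$ be the differential of $h$ at a point $x$ of this set. Homogeneity gives $u(x)=h(x)$, and then concavity gives $h\leq u$ everywhere. As $k\to\infty$,
\[
h(kx+z)=k\,h(x+z/k)=k\,h(x)+u(z)+o(1),
\]
uniformly for bounded $z$. Choose a bounded sequence $z_k$ with $kx+z_k\in\Lambda$. For $v\in\Lambda$ we get
\[
u(v)=\lim_{k\to\infty}\bigl(h(kx+z_k+v)-h(kx+z_k)\bigr)\in\Z .
\]
Since $h(v)\leq u(v)\leq-h(-v)$ for each $v$ in a basis of $\Lambda$, only finitely many forms $u$ occur. Their minimum equals $h$ on a dense set, hence everywhere.
\end{proof}

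\begin{proof}[Proof of Theorem \ref{T:B}]
For $x\in\Lambda_\R$ put
\[
h(x):=\max\{r\in\R\mid x-r\kappa\in\Delta\}.
\]
The set on the right is closed. It is nonempty because $\kappa$ is interior, and bounded above because the first coordinate is nonnegative on $\Delta$. The function $h$ is concave and positively homogeneous, it satisfies $h(x+r\kappa)=h(x)+r$, and $\Delta=\{h\geq0\}$. Points with $h>0$ are interior to $\Delta$.

Let $x\in\Lambda$, and let $m$ be the integer with $m<h(x)\leq m+1$. Then $x-m\kappa$ is an interior lattice point, and Lemma \ref{L:adjoint} gives $x-(m+1)\kappa\in\Delta$. So $h(x)=m+1$ is an integer. By Lemma \ref{L:thurston}, the cone $\Delta=\{h\geq 0\}$ is rational polyhedral.

Finally, if $x\in\Delta\cap\Lambda$, then $x+\kappa$ is interior, so $x\in\Gamma$ by Lemma \ref{L:adjoint}.
\end{proof}

\begin{cor}\label{C:fibres}
Under the hypotheses of Theorem \ref{T:B}, the semigroup $\Gamma$ and the Cox ring of $X$ are finitely generated. For each effective $L$, the body $\Delta_{Y_\bullet}(L)$ is a rational polytope, and its lattice points are exactly the values of the sections of $L$.
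\end{cor}

\begin{proof}
Gordan's lemma shows that $\Gamma=\Delta\cap\Lambda$ is finitely generated. Sections realizing its generators generate a subring of the Cox ring which attains all values in every degree. By counting dimensions, this subring is the whole ring.

The fibre $P$ of $\Delta$ over $L$ is a rational polyhedron whose lattice points are the values of the sections of $L$. These form a finite nonempty set, so $P$ is bounded. Each vertex is of the form $\nu(s)/k$ with $s\in H^0(X,kL)$, and therefore $P=\Delta_{Y_\bullet}(L)$.
\end{proof}

\section{Okounkov bodies on Bott-Samelson varieties}\label{s:appl}

We return to $Z$ and its vertical flag.

\subsection{Global Okounkov bodies}

\begin{proof}[Proof of Theorem \ref{T:C}]
By Theorem \ref{T:B} and Corollary \ref{C:fibres} it suffices to show that $\kappa$ is interior to $\Delta_{Y_\bullet}(Z)$. If it is not, there is a linear form $\psi\neq0$ which is nonnegative on $\Gamma_{Y_\bullet}(Z)$ and has $\psi(\kappa)\leq0$. Put $m_{k,j}:=\psi(0,M_k(\varpi_j))$. These numbers are nonnegative by Lemma \ref{L:sections}. Formula \eqref{E:K} reads
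\[
\kappa=\sum_k(e_k,D_k)+\sum_j(0,M_n(\varpi_j)),
\]
so $\psi(e_k,D_k)=0$ for all $k$, and $m_{n,j}=0$ for all $j$.

Suppose that $m_{k,j}=0$ for all $j$, and let $i=i_k$. Lemma \ref{L:rel} gives $m_{k-1,j}=0$ for $j\neq i$. The coefficient of $\varpi_i$ in $s_i\varpi_i=\varpi_i-\alpha_i$ is $-1$, so Lemmas \ref{L:sections} and \ref{L:rel} give
\[
0\leq\psi(e_k,M_k(\varpi_i))=\psi(e_k,D_k)+\psi(0,M_{k-1}(s_i\varpi_i))=-m_{k-1,i}.
\]
Thus $m_{k-1,i}=0$ as well. By descending induction all $m_{k,j}$ vanish. Then $\psi$ vanishes on $0\times\Pic(Z)$ and on every $(e_k,D_k)$, so $\psi=0$, a contradiction.
\end{proof}

If the word is reduced, $\varphi_n$ maps $Z$ birationally onto a Schubert variety $X_w\subseteq G/B$. Every Schubert variety arises in this way, including $G/B$ itself. We define values of sections on $X_w$ by pulling them back to $Z$.

\begin{cor}
The global Okounkov body of $X_w$ is rational polyhedral, and the Okounkov body of every effective line bundle on $X_w$ is a rational polytope.
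\end{cor}

\begin{proof}
Schubert varieties are normal \cite[Theorem 3.2.2]{BK}, so $H^0(X_w,L)=H^0(Z,\varphi_n^*L)$ for all $L$. Hence the value semigroup of $X_w$ is the preimage of $\Gamma_{Y_\bullet}(Z)$ under $\mathrm{id}\times\varphi_n^*$. Now apply Theorem \ref{T:C} and Corollary \ref{C:fibres}.
\end{proof}

\subsection{Weight multiplicities}
Let a torus $T$ act on $Z$, preserving the flag, and let $L$ be an effective $T$-linearized line bundle. For example, $T$ may be any torus in $B$. Let $\chi$ be the weight of the fibre $L_y$, and let $\beta_k$ be the weight of the conormal line $N_k$ of $Y_k$ in $Y_{k-1}$ at $y$. For a rational weight $\mu$, consider the rational polytope
\[
P_\mu:=\Bigl\{a\in\Delta_{Y_\bullet}(L)\Bigm|\chi+\sum_k a_k\beta_k=\mu\Bigr\}.
\]

\begin{cor}
For every $d\geq1$, the multiplicity of $d\mu$ in $H^0(Z,dL)$ equals $\#(dP_\mu\cap\Z^n)$.
\end{cor}

\begin{proof}
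The leading term of a section of $dL$ with value $a$ is a nonzero element of $L_y^{\otimes d}\otimes\bigotimes_k N_k^{\otimes a_k}$, and it depends equivariantly on the section. So a weight vector with value $a$ has weight $d\chi+\sum a_k\beta_k$. Choose in each weight space a basis with distinct values. Together these form a basis of $H^0(Z,dL)$ with distinct values. By Corollary \ref{C:fibres}, these values are the lattice points of $d\Delta_{Y_\bullet}(L)$.
\end{proof}

In particular, if $P_\mu$ is nonempty of dimension $m$, then along sufficiently divisible $d$ the multiplicity is asymptotic to $\mathrm{vol}_m(P_\mu)\,d^m$, with volume normalized by the lattice. This is the asymptotic formula of \cite{SS}.

\section{Good flags on Mori dream spaces}\label{s:good}

\subsection{A counterexample}
We arrange for a small modification to turn a cubic surface in the flag into a rational elliptic surface. It is classical that such a surface can carry infinitely many $(-1)$-curves, and we show that the global Okounkov body detects infinitely many of them.

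\begin{proof}[Proof of Theorem \ref{T:A}]
\emph{The flag.} Let $X$ be the toric $\mP^3$-bundle over $\mP^1$ with Cox coordinates $u_0,u_1$ on the base and $x_0,\dots,x_3$ on the fibres, graded by $\Pic(X)=\Z^2$ as follows:
\begin{gather*}
\deg u_0=\deg u_1=(0,-1),\\
\deg x_0=\deg x_1=(1,0),\qquad \deg x_2=\deg x_3=(1,1).
\end{gather*}
The ray through $(1,0)$ divides the effective cone into two GIT chambers. The one containing $(0,-1)$ is $\Nef(X)$. By \cite{HK}, the other gives the only nontrivial small $\Q$-factorial modification $f\colon X\dashrightarrow X'$. Its exceptional locus is the surface $\{x_2=x_3=0\}$. The fibre $Y_1:=\{u_1=0\}\cong\mP^3$ meets this surface properly, in a line $\ell$.

Let $Y_2=S=\{Q=0\}\subset\mP^3$ be a smooth cubic surface meeting $\ell$ in three distinct points, none of which lies on one of the $27$ lines of $S$. Let $Y_3=C$ be a line on $S$, and let $Y_4$ be a point of $C$. All the $Y_i$ are smooth, and they are Mori dream spaces because they are toric or del Pezzo. For $i\geq1$ they have no nontrivial small modifications. So the flag is good.

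\smallskip
\emph{Infinitely many negative curves.} Let $S'$ be the blow-up of $S$ in $S\cap\ell$. Write $H$ for the pulled back hyperplane class, $E$ for the sum of the three exceptional curves, and $F:=H-E=-K_{S'}$. The line $C$ misses $\ell$, and we regard it as a curve on $S'$. Then
\[
H^2=H\cdot F=3,\qquad F^2=0,\qquad H\cdot C=F\cdot C=1,\qquad C^2=-1 .
\]
The morphism $(x_2:x_3)\colon S'\to\mP^1$ has fibre class $F$, and its fibres are the sections of $S$ by planes through $\ell$. These cubics contain no line, since such a line would meet $\ell$. So all fibres are reduced and irreducible. For $m\geq1$ put
\[
b_m:=6m^2-4m,\qquad C_m:=mH+b_mF-(3m-1)C .
\]
One computes $C_m\cdot F=1$, $C_m^2=-1$ and $C_m\cdot H=1+3b_m$. Riemann-Roch gives $\chi(C_m)=1$. Also $h^2(C_m)=0$, because $F$ is nef and $(K_{S'}-C_m)\cdot F<0$. Hence $C_m$ is effective. Having degree one on the fibres, it is the sum of a section $\Sigma$ and $j\geq0$ fibres. Adjunction gives $\Sigma^2=-1$, so $-1=C_m^2=-1+2j$ and $j=0$.

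Thus the $C_m$ are irreducible $(-1)$-curves, distinct from each other and from $C$. They span distinct extremal rays of $\Eff(S')$ \cite[Lemma 1.22]{KM}.

\smallskip
\emph{A linear image of the global body.} Define $\Phi\colon\R^4\times N^1(X)_\R\to N^1(S')_\R$ by
\[
\Phi(c,(a,b)):=(a-3c_2)H-(b+c_1)E-c_3C .
\]
Let $s$ be a section of degree $(a,b)$ with value $c$. Divide it by $u_1^{c_1}$ and set $(u_0,u_1)=(1,0)$. The result is a form $g(x)$ of degree $a$ which vanishes to order at least $b+c_1$ along $\ell$. Since $Q$ does not vanish on $\ell$, the form $g/Q^{c_2}$ has the same order along $\ell$. Its restriction to $S$ is nonzero, has multiplicity at least $b+c_1$ at the three points, and has order $c_3$ along $C$. So $\Phi(c,(a,b))$ is effective, and
\[
\Phi(\Delta_{Y_\bullet}(X))\subseteq\Eff(S').
\]

We claim that the left side contains every $C_m$. Embed $S'$ in $\mP^3\times\mP^1$ by $H$ and $F$. By Serre vanishing, for large $N$ the divisor $NC_m+N(3m-1)C$ is cut out by a form $\widetilde g(x;z_0,z_1)$ of bidegree $(Nm,Nb_m)$. Then $g:=\widetilde g(x;x_2,x_3)$ has degree $a:=N(m+b_m)$ and lies in $(x_2,x_3)^b$, where $b:=Nb_m$. It is nonzero on $S$, and its restriction has order $N(3m-1)$ along $C$. Multiplying each monomial of $g$ by a suitable power of $u_0$ gives a section of degree $(a,b)$ on $X$. Its value $c$ has $c_1=c_2=0$ and $c_3=N(3m-1)$, so $\Phi(c,(a,b))=NC_m$.

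The cone $\Phi(\Delta_{Y_\bullet}(X))$ therefore has infinitely many extremal rays. A linear image of a polyhedral cone is polyhedral, so $\Delta_{Y_\bullet}(X)$ is not.
\end{proof}

\begin{rem}\label{R:gap}
The step that fails is \cite[Proposition 3.2]{SS}. It says that, for a divisor $D$ which becomes nef on $X'$, the series restricted from $X$ to $Y_1$ has the same Okounkov body as the complete series of $D|_{Y_1}$. This overlooks the divisors that $f$ may extract over $Y_1$. In our example $Y_1$ is transformed into the blow-up of $\mP^3$ along $\ell$. For $D=(a,b)$ with $a>b>0$, the two series have volumes $a^3-3ab^2+2b^3$ and $a^3$. Shin \cite{Sh} proves a slice formula of this kind when $Y_1$ is disjoint from the indeterminacy loci, and already points out that it can fail otherwise.

In \cite{MSS} the same identity, applied to vertical flags, is shown to imply that every movable divisor on a Bott-Samelson variety is nef. But for $SL_4$ and the reduced word $(2,1,3,2)$, the exceptional locus of $\varphi_4$ is a surface in the fourfold $Z$. If $A$ is ample on $Z$ and $L$ is sufficiently ample on $G/B$, then $\varphi_4^*L-A$ is movable and is negative on the contracted curves. So the identity fails for vertical flags too.
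\end{rem}

\subsection{A corrected statement}
Once extracted divisors are excluded, the induction of Schmitz and Sepp\"anen goes through. The following proof is a condensed form of their argument.

\begin{prop}\label{P:repair}
Let $Y_\bullet$ be a good flag on $X$. Assume that, for each small $\Q$-factorial modification $f$ of each $Y_i$, the locus $\exc(f^{-1})$ meets the strict transform of $Y_{i+1}$ properly. Then $\Delta_{Y_\bullet}(X)$ is rational polyhedral.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $Y=Y_1$. For each small $\Q$-factorial modification $f\colon X\dashrightarrow X'$, including the identity, the cone
\[
\Pi_f:=\{((0,a),D)\mid D\in f^*\Nef(X'),\ (a,D|_Y)\in\Delta_{Y_\bullet}(Y)\}
\]
is rational polyhedral by induction. By \cite[Proposition 1.11]{HK} there are finitely many $f$. By the same result, a multiple of any effective divisor is the sum of an effective divisor with class in some $f^*\Nef(X')$ and an effective divisor supported on a fixed finite set of prime divisors. Apply this to the divisor of a section, after removing its component along $Y$. It follows that $\Delta_{Y_\bullet}(X)$ is contained in the sum of the $\Pi_f$ and of finitely many rays spanned by elements of $\Gamma_{Y_\bullet}(X)$.

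It remains to show that $\Pi_f\subseteq\Delta_{Y_\bullet}(X)$. Let $D$ be a Cartier divisor whose transform $D'$ on $X'$ is Cartier and ample, and let $s\neq0$ be a section of $D|_Y$. By the additional hypothesis, $s$ defines a section of $D'$ on the strict transform $Y'$ away from codimension two, and hence on the normalization of $Y'$. Fix a nonzero section $\sigma$ of a multiple of $D'|_{Y'}$ which lies in the conductor ideal. Then $\sigma s^k$ is a section on $Y'$ itself. For large $k$ it lifts to $X'$ by Serre vanishing, and so gives a section on $X$. Letting $k\to\infty$, we get $((0,\nu(s)),D)\in\Delta_{Y_\bullet}(X)$. The divisors $D|_Y$ are big, so by \cite[Theorem 4.5]{LM} these points span a dense subcone of $\Pi_f$.
\end{proof}

\end{document}
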